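# A short proof of the twistor correspondence for quaternionic multivector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriyama and Nitta proved that quaternionic $k$-vector fields on a quaternionic Kähler manifold $M^{4n}$ correspond to holomorphic $k$-vector fields on its twistor space. We derive their theorem, with its sheaf and real versions, from one computation of Lie brackets along a twistor line. For $k<2n$ the proof uses no metric, so it extends the theorem to all quaternionic manifolds. For $k=2n$ it also needs one curvature component to vanish, which we prove directly.

## 1. The theorem

### Definitions

Let $(M,g)$ be a quaternionic Kähler manifold of dimension $4n$. Locally
$$T_{\mathbb C}M=E\otimes H,\qquad g=\omega_E\otimes\omega_H,$$
where $E$ and $H$ are complex symplectic bundles of ranks $2n$ and $2$. The Levi-Civita connection is induced by symplectic connections on $E$ and $H$ [S1].

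For $n=1$, quaternionic Kähler means Einstein and self-dual. Equivalently, the curvature operator acts as a scalar on the summand $\Lambda^2E\otimes S^2H$ of $\Lambda^2T_{\mathbb C}M$ [AHS, §1].

The bundle $\Lambda^kE\otimes S^mH$ is globally defined when $k+m$ is even. For $m=k$ it is a conjugation-invariant subbundle of $\Lambda^kT_{\mathbb C}M$, embedded by
$$(e_1\wedge\dots\wedge e_k)\otimes h^k\mapsto(e_1\otimes h)\wedge\dots\wedge(e_k\otimes h).$$

The operator
$$\mathfrak D:\Gamma(\Lambda^kE\otimes S^mH)\to\Gamma(E^*\otimes\Lambda^kE\otimes S^{m+1}H)$$
is $\nabla$, followed by $H^*\cong H$ and multiplication in the symmetric algebra. For $e\in E$ and a basis of $H$ with $\omega_H(h_0,h_1)=1$, it is given, up to an irrelevant overall sign, by
$$\mathfrak D_eX=h_0\,\nabla_{e\otimes h_1}X-h_1\,\nabla_{e\otimes h_0}X.\tag{1}$$

Let $1\le k\le 2n$. Following [MN], a section $X$ of $\Lambda^kE\otimes S^kH$ is a *quaternionic $k$-vector field* if

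- the trace-free part of $\mathfrak DX$ vanishes, when $k<2n$;
- $\mathfrak D\operatorname{tr}\mathfrak DX=0$, when $k=2n$.

The pure-trace elements of $E^*\otimes\Lambda^kE$ are the maps $e\mapsto e\wedge Y$. The trace of such a map is $\sum_a\iota_{e^a}(e_a\wedge Y)=(2n-k+1)Y$. For $k=2n$ every element is pure trace, by a dimension count. So consider the following equations, required for all $e\in E$, with $Y\in\Gamma(\Lambda^{k-1}E\otimes S^{k+1}H)$:
$$\mathfrak D_eX+e\wedge Y=0,\tag{A}$$
$$\mathfrak D_eY=0.\tag{B}$$
The definition says that **$X$ is quaternionic if and only if some $Y$ satisfies (A) when $k<2n$, or (A) and (B) when $k=2n$.** This $Y$ is unique, being a constant multiple of $\operatorname{tr}\mathfrak DX$.

The twistor space is $\pi:Z=\mathbb P(H)\to M$, identified with $\mathbb P(H^*)$ by taking annihilators. A point $z\in Z_x$ is a line $\ell\subset H_x$. It defines the complex structure $J_z$ on $T_xM$ whose $(0,1)$-space is $E\otimes\ell$. The space $T^{0,1}_zZ$ is the sum of the horizontal lift of $E\otimes\ell$ and the $(0,1)$-space of the fibre. This makes $Z$ a complex manifold [AHS, Theorem 4.1; S1, Theorem 4.1].

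The fibrewise antipodal map $\sigma$ is antiholomorphic, and $J_{\sigma z}=-J_z$. It defines the real structure $\widehat\tau W=\overline{\sigma_*W}$ on holomorphic multivector fields.

### Statement

**Theorem 1** (Moriyama–Nitta). *Let $1\le k\le2n$ and let $U\subset M$ be open. For each holomorphic $k$-vector field $W$ on $\pi^{-1}(U)$ there is a unique section $X$ of $\Lambda^kE\otimes S^kH$ over $U$ such that*
$$\pi_*W_z=\text{the }(k,0)\text{-part of }X_{\pi(z)}\text{ with respect to }J_z\quad\text{for all }z.\tag{2}$$
*The map $W\mapsto X$ is an isomorphism onto the space of quaternionic $k$-vector fields on $U$, and it carries $\widehat\tau$ to complex conjugation.*

Taking $U=M$ gives the main theorem of [MN] (Theorem 1.2 there). Taking real parts gives their Theorem 1.3.

### Previous work and what is new

The only earlier proof for general $k$ that I know is that of Moriyama and Nitta. My comparison and numbering refer to the arXiv version of [MN]; I have not examined the body of the 21-page journal version. Their proof:

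- lifts bundle-valued forms and real structures to the $\mathrm{GL}(1,\mathbb H)$-frame bundle of $H^*$ (§§3.1–3.2);
- derives structure equations there, using the Alekseevskii–Salamon curvature formula (§§3.3–3.5);
- descends to $Z$ and differentiates exterior powers of the canonical form with an auxiliary connection (§4);
- transports $\mathfrak D$, multivector fields and real structures through both levels (§§5–6).

The proof below replaces these constructions by the bracket table (5). The Leibniz rule then gives one identity, (7), which contains both (A) and (B). The intrinsic description (2) makes the real version immediate. No result of [MN] and no curvature structure theorem is used. The same argument gives Theorem 2, on arbitrary quaternionic manifolds, which I have not found in the literature.

Several ideas are borrowed. As in [MN, §4.4], I split $W$ into two components and use $\bar\partial^2=0$ to discard one equation when $k<2n$. Reading symmetric spinors as polynomials on twistor lines is the classical Penrose transform [H, B]. The fields $L_e$ below are the usual Lax fields; see [DW].

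## 2. Proof of Theorem 1

The statement is local on $M$, so we may assume that $E$ and $H$ exist over $U$.

Put $T=T_{\mathbb C}Z/T^{0,1}Z\cong T^{1,0}Z$. For a $(0,1)$-vector field $L$, the operator $\bar\partial_L$ on $\Lambda^\bullet T$ differentiates coefficients in holomorphic coordinates. It is therefore a derivation, and for a complex vector field $w$ and another $(0,1)$-field $L'$,
$$\bar\partial_Lw=[L,w]\bmod T^{0,1}Z,\qquad[\bar\partial_L,\bar\partial_{L'}]=\bar\partial_{[L,L']}.\tag{3}$$

Let $\mathcal O(1)$ be the smooth line bundle on $Z$ with fibre $H/\ell$. Identify the vertical line bundle $V=\operatorname{Hom}(\ell,H/\ell)\subset T$ with $\mathcal O(2)$ by $h\otimes h'\mapsto\omega_H(\,\cdot\,,h)h'$. The connection gives a smooth splitting $T=(E\otimes\mathcal O(1))\oplus V$. Writing the vertical factor first in wedge products, we get
$$\Lambda^kT=\big(\Lambda^kE\otimes\mathcal O(k)\big)\oplus\big(\Lambda^{k-1}E\otimes\mathcal O(k+1)\big).\tag{4}$$

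### Step 1. Brackets along a twistor line

Fix $x\in U$. Trivialise $E$ and $H$ near $x$ by radial parallel transport, so that the connection forms vanish at $x$. Regard elements of $E_x$ and $H_x$ as constant sections. Choose $h_0,h_1$ with $\omega_H(h_0,h_1)=1$, and define a fibre coordinate $\zeta$ by
$$\ell=\mathbb Cu,\qquad u=h_1-\zeta h_0.$$
Every point of $Z_x$ lies in such a chart.

Trivialise $\mathcal O(1)$ by $h_0$. The evaluation map $S^mH\to\mathcal O(m)$ becomes the substitution $h_0=1$, $h_1=\zeta$. The frame $h_0^2$ of $V$ is the map $u\mapsto-h_0$, which is the vector $v=\partial_\zeta$.

For $e\in E_x$, let $A_e$ and $B_e$ be the horizontal lifts of $e\otimes h_0$ and $e\otimes h_1$. Then $T^{0,1}Z$ is spanned by $\partial_{\bar\zeta}$ and the fields
$$L_e=B_e-\zeta A_e.$$
In our trivialisations $T=E_x\oplus\mathbb Cv$, and the class of $A_e$ is $e$. Write $\bar\partial_{\bar\zeta}$ and $\bar\partial_e$ for $\bar\partial_L$ with $L=\partial_{\bar\zeta}$ and $L=L_e$.

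I claim that at points of $Z_x$, for all $e,f\in E_x$,
$$\bar\partial_{\bar\zeta}f=\bar\partial_{\bar\zeta}v=0,\qquad\bar\partial_ev=e,\qquad\bar\partial_ef=\rho_e(f)\,v,\tag{5}$$
where, with $R^H$ the curvature of $H$,
$$\rho_e(f)=\omega_H\big(R^H(e\otimes u,f\otimes h_0)u,\,u\big).\tag{6}$$

In the product chart, the horizontal lift of a vector field $\xi$ is $\xi$ plus a vertical field that vanishes on $Z_x$. So along $Z_x$ the lift annihilates $\zeta$ and commutes with $\partial_\zeta$ and $\partial_{\bar\zeta}$. This gives the formulas for $\bar\partial_{\bar\zeta}$, and also
$$[L_e,v]=A_e,\qquad[L_e,A_f]=[B_e,A_f]-\zeta[A_e,A_f].$$

Since $\nabla$ is torsion-free, constant sections $\xi,\xi'$ of $E\otimes H$ have $[\xi,\xi']_x=0$. The bracket of their horizontal lifts is therefore vertical along $Z_x$, and is given by the curvature. Its class in $V$ is the map $u\mapsto-R^H(\xi,\xi')u\bmod\ell$, which equals $\omega_H(R^H(\xi,\xi')u,u)\,v$. This proves (5).

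### Step 2. The Cauchy–Riemann equations

Write a smooth section of $\Lambda^kT$ as $W=X+v\wedge Y$, according to (4). By (5), on $Z_x$,
$$\bar\partial_{\bar\zeta}W=\partial_{\bar\zeta}X+v\wedge\partial_{\bar\zeta}Y.$$
So $\bar\partial W$ vanishes in vertical directions exactly when both components of $W$ are holomorphic on every line $\mathbb P(H_x)$. Since $H^0(\mathbb P(H_x),\mathcal O(m))=S^mH_x$, this means that they are the evaluations of unique sections
$$X\in\Gamma(U,\Lambda^kE\otimes S^kH),\qquad Y\in\Gamma(U,\Lambda^{k-1}E\otimes S^{k+1}H).$$
These are smooth, because their coefficients are Taylor coefficients in $\zeta$ at $0$. The first component of $W_z$ is $\pi_*W_z$, and the evaluation of $X$ at $z$ is its $(k,0)$-part. Thus $X$ is the unique section satisfying (2).

Now let $W$ be given by any such pair $(X,Y)$. The connection forms vanish at $x$, so (1) gives $L_eX=\mathfrak D_eX$ and $L_eY=\mathfrak D_eY$ on $Z_x$. The Leibniz rule and (5) yield, on $Z_x$,
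$$\boxed{\ \bar\partial_eW=(\mathfrak D_eX+e\wedge Y)+v\wedge(\mathfrak D_eY+\iota_{\rho_e}X).\ }\tag{7}$$

To obtain the isomorphism, it remains to show that $W$ is holomorphic if and only if (A) holds when $k<2n$, or (A) and (B) hold when $k=2n$.

### Step 3. The case $k<2n$

If $W$ is holomorphic, then (A) holds by (7).

Conversely, assume (A). Since $x$ was arbitrary, (7) shows that $\bar\partial W$ takes values in the subbundle $V\wedge\Lambda^{k-1}T$ everywhere. Throughout our chart we may therefore write
$$\bar\partial_eW=v\wedge\beta(e),$$
with $\beta(e)$ valued in $\Lambda^{k-1}E_x$ and linear in $e$. Reduce the identity
$$\bar\partial_e\bar\partial_fW-\bar\partial_f\bar\partial_eW=\bar\partial_{[L_e,L_f]}W$$
modulo $v$. The right side vanishes, and $\bar\partial_ev=e$ on $Z_x$. Hence, on $Z_x$,
$$e\wedge\beta(f)=f\wedge\beta(e).$$

Wedging with $e$ gives $f\wedge e\wedge\beta(e)=0$ for every $f$. A multivector of degree less than $2n$ that is annihilated by wedging with every vector is zero. As $k<2n$, we get $e\wedge\beta(e)=0$. The symmetric bilinear map $(e,f)\mapsto e\wedge\beta(f)$ thus vanishes on the diagonal, and so vanishes identically. The same fact about multivectors now gives $\beta(f)=0$. So $\bar\partial W=0$ on $Z_x$ for every $x$.

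### Step 4. The case $k=2n$

By (7), it suffices to prove $\rho=0$. Fix $u\in H_x$ and $\xi\in E_x\otimes H_x$, and put
$$\lambda(a)=\omega_H\big(R^H(a\otimes u,\xi)u,\,u\big),\qquad a\in E_x.$$
We show that $\lambda=0$. The Riemann curvature is $R=R^E\otimes1+1\otimes R^H$, and $\omega_H(u,u)=0$. Hence
$$g\big(R(a\otimes u,\xi)(b\otimes u),\,c\otimes u\big)=\lambda(a)\,\omega_E(b,c).\tag{8}$$

Suppose $n\ge2$. By the first Bianchi identity, the cyclic sum of (8) over $a,b,c$ is zero. Given $a$, choose $b,c$ that are $\omega_E$-orthogonal to $a$ and have $\omega_E(b,c)=1$. The cyclic sum is then $\lambda(a)$, so $\lambda(a)=0$.

Suppose $n=1$. The bivector $(b\otimes u)\wedge(c\otimes u)$ lies in $\Lambda^2E\otimes S^2H$, where the curvature operator is scalar. So the left side of (8) is a multiple of the inner product of this bivector with $(a\otimes u)\wedge\xi$. That inner product vanishes because $E\otimes u$ is $g$-isotropic. Again $\lambda=0$.

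### Step 5. Real structures

Since $\pi\sigma=\pi$, we have $\pi_*(\widehat\tau W)_z=\overline{\pi_*W_{\sigma z}}$. By (2), this is the conjugate of the $(k,0)$-part of $X$ for $-J_z$, which is the $(k,0)$-part of $\overline X$ for $J_z$. So $\widehat\tau W$ corresponds to $\overline X$. This completes the proof of Theorem 1. $\qquad\blacksquare$

## 3. Quaternionic manifolds

For $n\ge2$, let $M$ be a quaternionic manifold with any torsion-free $\mathrm{GL}(n,\mathbb H)\mathrm{Sp}(1)$-connection $\nabla$. For $n=1$, let $M$ be a self-dual conformal manifold, and let $\nabla$ be the Levi-Civita connection of any metric in its class.

Locally we still have $T_{\mathbb C}M=E\otimes H$, with connections on both factors and $\omega_H$ parallel. The construction of §1 still makes $Z$ a complex manifold [AHS, S2].

**Theorem 2.** *In this setting, Theorem 1 holds unchanged for $1\le k<2n$. It holds for $k=2n$ if (B) is replaced by*
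$$\mathfrak D_eY+\iota_{\rho_e}X=0\quad\text{for all }e\text{ and }\zeta,$$
*with $\rho$ given by (6).*

*Proof.* Neither $g$ nor $\omega_E$ was used in §2 outside Step 4. For $k=2n$, read the two equations directly from (7). $\qquad\blacksquare$

**Remark.** By (5), $\rho=0$ says that the horizontal distribution of $Z$ is holomorphic. So Step 4 reproves a known property of quaternionic Kähler manifolds (compare [S1, Theorem 4.3]). The use of the Bianchi identity there is modelled on the classical proof that these manifolds are Einstein; see [I].

## References

[AHS] M. F. Atiyah, N. J. Hitchin and I. M. Singer, *Self-duality in four-dimensional Riemannian geometry*, Proc. Roy. Soc. London A **362** (1978), 425–461.

[B] R. J. Baston, *Quaternionic complexes*, J. Geom. Phys. **8** (1992), 29–52.

[DW] M. Dunajski and S. West, *Anti-self-dual conformal structures in neutral signature*, arXiv:math/0610280.

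[H] N. J. Hitchin, *Linear field equations on self-dual spaces*, Proc. Roy. Soc. London A **370** (1980), 173–191.

[I] S. Ishihara, *Quaternion Kählerian manifolds*, J. Differential Geom. **9** (1974), 483–500.

[MN] T. Moriyama and T. Nitta, *Quaternionic $k$-vector fields on quaternionic Kähler manifolds*, arXiv:2103.12405. Journal version: *Multivector fields on quaternionic Kähler manifolds*, Publ. RIMS Kyoto Univ. **60** (2024), 629–649.

[S1] S. Salamon, *Quaternionic Kähler manifolds*, Invent. Math. **67** (1982), 143–171.

[S2] S. Salamon, *Differential geometry of quaternionic manifolds*, Ann. Sci. École Norm. Sup. (4) **19** (1986), 31–55.
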